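\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\db}{\bar\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bC}{\mathbb C}\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}\newcommand{\cZ}{\mathcal Z}
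\newcommand{\fL}{\mathfrak L}\newcommand{\fM}{\mathfrak M}
\newcommand{\fg}{\mathfrak g}\newcommand{\fs}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}

\begin{document}
\title{Global Kuranishi charts in all genera via perturbed framings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hirschi and Swaminathan that moduli spaces of stable pseudoholomorphic maps of any genus have global Kuranishi charts, unique up to equivalence and cobordism. The framing of a stable map is treated as an unknown in the perturbed Cauchy--Riemann equation. The resulting obstruction bundle is trivial.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Fix a closed symplectic manifold $(X,\omega)$, an $\omega$-tame almost complex structure $J$, a class $A\in H_2(X;\mathbb Z)$ and integers $g,n\ge0$. The moduli space of stable maps $\Mbar=\Mbar_{g,n}(X,A;J)$ is compact, but it is rarely an orbifold. A \emph{global Kuranishi chart} presents it as $\fs^{-1}(0)/G$. Here $G$ is a compact Lie group acting with finite stabilizers on a manifold $\cT$, and $\fs$ is an equivariant section of a vector bundle $\cE\to\cT$. The localized Euler class of an oriented chart is a virtual fundamental class for $\Mbar$.

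Abouzaid, McLean and Smith \cite{AMS21} constructed such charts in genus zero, using ideas of Siebert \cite{Sie98}. The construction was extended to all genera by Hirschi and Swaminathan \cite{HS} and, independently, in \cite{AMS24}. All of these start from a \emph{framing} of a stable map $u\colon C\to X$. This is a basis of sections of a positive line bundle $\fL_u\to C$, and it maps $C$ to a projective space $\bP^N$. Two difficulties appear in positive genus.

First, when the curve in $\bP^N$ and the map $u$ move independently, the bundles $\cO_C(1)$ and $\fL_u$ cease to be isomorphic. In \cite{HS} the discrepancy is recorded by a logarithm in the Picard group, whose regularity is proved with Abel--Jacobi maps for nodal families. In \cite{AMS24} a second map to $\bP^N$ is carried along, and the two are compared in a tubular neighbourhood of a diagonal.

Second, the framings form a torsor for the general linear group, which must be reduced to the unitary group. For this, \cite{HS} uses local divisors, cutoff functions on a polyfold, a slice theorem and a refinement of the gluing theorem, while \cite{AMS24} constructs invariant families of metrics on the domains.

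\subsection{Main result}
We reprove \cite[Theorem 1.1]{HS}, including its rel--$C^\infty$ and stably complex refinements.

\begin{theorem}[Theorem \ref{main}]\label{intro}
The space $\Mbar_{g,n}(X,A;J)$ has a stably complex, hence oriented, rel--$C^\infty$ global Kuranishi chart of the expected virtual dimension. The chart depends on an auxiliary datum.
\begin{enumerate}[\normalfont(i)]
\item The charts given by any two auxiliary data are equivalent.
\item For any two $\omega$-tame almost complex structures, the data can be chosen so that the charts are cobordant.
\end{enumerate}
In particular, the virtual fundamental class of $\Mbar_{g,n}(X,A;J)$ is well defined.
\end{theorem}

Each of the two difficulties is removed by one observation.

\emph{The framing need not be holomorphic.} An isomorphism $\cO_C(1)\cong\fL_u$ is a section of a $\bC^*$-bundle. Together with $u$, it is a pseudoholomorphic section of a fixed almost complex fibration over the universal curve, and we perturb the equation for this section. The tangent space $H^1(C,\cO_C)$ of the Picard group then contributes to the cokernel of the linearized operator, and is dealt with like the rest of the cokernel.

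\emph{The unitary reduction is one integral.} The general linear group acts properly on the space of all \emph{continuous} framed maps. Averaging against a cutoff function gives an equivariant Hermitian matrix, see \eqref{H}. The cutoff is built from integrals over the curve, so it is differentiated under the integral sign.

Marked points and constant maps need no separate treatment. Apart from textbook material, we quote the basic theory of stable maps (\S\ref{stable}), a criterion for very ampleness, and the gluing theorem for regular curves in a given family (Theorem \ref{gluing}). The last is also the analytic input of \cite{HS}. We use no result of \cite{HS}. Our charts differ from the ones there, and we do not compare the two constructions or discuss the product formula.

Several ideas are borrowed. The line bundle $\fL_u$, the space of embedded curves and the notions of equivalence follow \cite{HS}. Comparing two charts through a doubly framed one is the method of \cite{AMS21,HS,AMS24}. Perturbing by finite-dimensional subrepresentations of a space of forms is from \cite{AMS24}. The operator in the second equation of \eqref{eq} is the Dolbeault description of the Picard group, which appears in \cite[Appendix A]{HS}. Averaging over a proper action is classical, cf.\ \cite{Pal61}, as is deforming a Cauchy--Riemann operator to its complex linear part \cite{MS12}. To our knowledge, the two observations above have not been used for this problem before.

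\subsection{Overview of the paper}
Section \ref{prelim} contains the definitions and the consequences of the gluing theorem that we need. The chart is defined in \S\ref{construction}. We produce auxiliary data in \S\ref{existence}, verify the properties of the chart in \S\ref{chart}, and prove uniqueness in \S\ref{uniqueness}.

\subsection*{Conventions}
A curve is connected, compact and at worst nodal, of arithmetic genus $g$, with $n$ distinct smooth marked points $x$. Maps from a curve are continuous. Differential equations and $(0,1)$-forms are understood on its normalization.

\section{Preliminaries}\label{prelim}

\subsection{Stable maps}\label{stable}
Let $\cC\to S$ be a holomorphic family of curves. Maps $w_k\colon C_{s_k}\to Y$ \emph{converge uniformly} to $w\colon C_s\to Y$ if $s_k\to s$ and $w_k(y_k)\to w(y)$ whenever $y_k\to y$ in $\cC$. This is convergence of graphs in the Hausdorff metric. We give all spaces of maps from fibres of $\cC$ this topology.

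We use the following standard facts; see \cite[\S3]{Sie98}, \cite[\S9.1]{Par16} and \cite{RRS08}. The Gromov topology on $\Mbar$ is compact and metrizable, and this remains true when $J$ varies along a path. A sequence converges to $(C,x,u)$ exactly when its domains can be identified with fibres of a holomorphic deformation of $(C,x)$ so that the maps converge uniformly to $u$. For projective targets this is the complex analytic topology, and composing with a morphism of targets and then stabilizing is continuous \cite{BM96}.

\subsection{Rel--$C^\infty$ manifolds and gluing}
A \emph{rel--$C^\infty$ manifold} $Q/R$ is a continuous map $Q\to R$ with an atlas modelled on open subsets of $\bR^k\times R$. The transition maps must have jointly continuous derivatives of all orders in the $\bR^k$-variables. Rel--$C^\infty$ maps, vector bundles, submersions and the vertical tangent bundle $T_{Q/R}$ are defined accordingly \cite{Swa21}. By the inverse function theorem with parameters, a submersion $Q'/R\to Q/R$ is locally a projection. Thus it can be pulled back along any rel--$C^\infty$ map, and $Q'/Q$ is a rel--$C^\infty$ manifold.

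Let $\cC\to S$ be a family of curves with $\cC$ and $S$ complex manifolds. Write $\cC^\circ$ for the complement of the nodes, and $\Lambda\to\cC^\circ$ for the bundle of fibrewise $(0,1)$-forms. Given $Q\to R\to S$, a family of maps $w_q\colon C_{s(q)}\to Y$ is \emph{rel--$C^\infty$} if $w_q(y)$ and all its derivatives along the fibres of $Q/R$, taken with $y$ fixed, are continuous in $(q,y)$.

\begin{theorem}[Gluing; {\cite[Theorem 3.5 and \S4]{Swa21}}, see also {\cite[Appendix B]{Par16}}]\label{gluing}
Let $Y$ be an almost complex manifold, $V$ a finite-dimensional vector space and $\nu\colon V\to C_c^\infty(\cC^\circ\times Y,\Lambda\otimes_\bC TY)$ a linear map. Consider triples $(s,w\colon C_s\to Y,e\in V)$ with $\db w+\nu_e(\cdot,w)=0$. Call a triple regular if the linearization $D_w\oplus\nu$ of this equation in $(w,e)$ is surjective.

The regular triples form an open subset $\fM(Y,V)$ of the space of solutions. It is a rel--$C^\infty$ manifold over $S$ with vertical tangent spaces $\ker(D_w\oplus\nu)$. A map into it is rel--$C^\infty$ if and only if $e$ and the family $w$ are.
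\end{theorem}

We need a version for sections, with parameters. Let $\pi\colon Y\to P$ be a pseudoholomorphic submersion of almost complex manifolds and $P\to\cC$ a smooth map. Let $f_q\colon C_{s(q)}\to P$ be a rel--$C^\infty$ family of pseudoholomorphic sections, parametrized by $Q/R$. Let $\nu$ map $V$ linearly to smooth sections of $\Lambda\otimes_\bC T_{Y/P}$ over $Y$ that vanish near the preimage of the nodes. A \emph{lift} is a triple $(q,w,e)$ with
\[
\pi\circ w=f_q,\qquad \db w+\nu_e(w)=0 .
\]
It is \emph{regular} if $D_w^v\oplus\nu$ is surjective, where $D^v_w$ is the linearization in $w$, acting on $w^*T_{Y/P}$.

\begin{proposition}[Lifts]\label{lifts}
The regular lifts form an open subset of the space of lifts. It has a unique rel--$C^\infty$ structure over $R$ such that a map into it is rel--$C^\infty$ if and only if $q$, $e$ and the family $w$ are. Its projection to $Q$ is a submersion, and the tangent spaces of the fibres are $\ker(D^v_w\oplus\nu)$. At points with $e=0$, every tangent vector relative to $R$ satisfies $D_w\dot w+\nu_{\dot e}=0$.
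\end{proposition}

\begin{proof}
The characterization of maps makes the structure unique, so we may work near one regular lift $(q,w,e)$ and cut off all forms outside a neighbourhood of its graph. Regard $Y$ as a submanifold of $\cC\times Y$ and extend $\nu$ from it, keeping its values in $T_{Y/P}$.

Forms supported away from the nodes are dense in $L^2$, so they span the cokernel of any Cauchy--Riemann operator. Hence there is a space $V_P$ of perturbations for the target $P$ which makes $(f_q,0)$ regular. Lift these to $Y$ by a complex linear splitting of $d\pi$. Composition with $\pi$ now takes solutions for $(Y,V\oplus V_P)$ to solutions for $(P,V_P)$.

The two linearizations fit into a short exact sequence of operators with kernel $D^v_w\oplus\nu$. Suppose that the linearization for $P$ is onto. By the snake lemma, $D^v_w\oplus\nu$ is onto if and only if the linearization for $Y$ is onto and the induced map of kernels is onto. Thus $\fM(Y,V\oplus V_P)\to\fM(P,V_P)$ is defined and is a submersion near our point, and all nearby lifts are regular. They form the pullback of this submersion along $Q\to\fM(P,V_P)$, $q\mapsto(f_q,0)$. All assertions now follow from Theorem \ref{gluing}.
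\end{proof}

\begin{corollary}[Kernel bundles]\label{kernels}
Let $f_q$, $q\in Q$, be a continuous family of pseudoholomorphic sections of $P\to\cC$. Let $E\to P$ be a complex vector bundle with real linear connections $\nabla^t$ depending smoothly on $t\in\bR$. Let $\nu$ map $V$ linearly to sections of $\Lambda\otimes_\bC E$ vanishing near the preimage of the nodes. Then the set of $(q,t)$ for which $(f_q^*\nabla^t)^{0,1}\oplus\nu$ is onto is open, and over it the kernels form a vector bundle.
\end{corollary}

\begin{proof}
Replacing $P$ by $P\times\bC$ and $f_q$ by $(f_q,t)$ removes the parameter $t$. The connection splits $TE$ as $TP\oplus E$, which makes $E$ an almost complex manifold. The lifts to $Y=E$ are the elements of the kernels. Proposition \ref{lifts} with $R=Q$ gives openness. It also shows that the dimension of the kernel is locally constant, and that a basis of one kernel extends to continuous local sections. Evaluation at finitely many points shows that these sections give a local trivialization.
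\end{proof}

For a real linear Cauchy--Riemann operator $D$, put
\[
D(t)=\tfrac{1+t}2\,D+\tfrac{1-t}2\,i^{-1}Di .
\]
Then $D(1)=D$, and $D(0)$ is complex linear. A complex linear bundle map intertwining two operators also intertwines these deformations.

If $w$ is a pseudoholomorphic map to $(Y,J_Y)$ and $\nabla$ is torsion-free, then
$D_w\xi=\bigl(\nabla\xi+\frac12(\nabla_\xi J_Y)J_Y\,dw\bigr)^{0,1}$.
So $D_w$ is induced by a real linear connection on $TY$ that does not depend on $w$. After composing with a complex linear projection onto $T_{Y/P}$, the same holds for $D_w^v$, and hence for $D_w^v(t)$. Thus Corollary \ref{kernels} applies to these operators.

\subsection{Global Kuranishi charts and virtual classes}
The following definitions are those of \cite[\S2.3]{HS}, which adapts \cite[\S4]{AMS21}.

\begin{definition}[Charts]
A \emph{rel--$C^\infty$ global Kuranishi chart} for $\Mbar$ is a tuple $\cK=(G,\cT/\cB,\cE,\fs)$ with a homeomorphism $\fs^{-1}(0)/G\cong\Mbar$. Here $\cB$ is a smooth manifold, $\cT/\cB$ is a rel--$C^\infty$ manifold, and $\fs$ is a rel--$C^\infty$ section of a rel--$C^\infty$ vector bundle $\cE$. The compact Lie group $G$ acts smoothly on $\cB$ and compatibly on $\cT$ and $\cE$, with finite stabilizers on $\cT$. The action maps are rel--$C^\infty$ over $G\times\cB$, and $\fs$ is equivariant.

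The \emph{virtual dimension} is $\dim\cT-\dim G-\operatorname{rank}\cE$. A \emph{stably complex structure} consists of an invariant almost complex structure on $\cB$ and an invariant stable complex structure on $T_{\cT/\cB}-(\cE\oplus\fg)$, where $\fg=\operatorname{Lie}G$.
\end{definition}

\begin{definition}[Equivalence and cobordism]
\emph{Equivalence} is generated by the following equivariant rel--$C^\infty$ moves.
\begin{enumerate}[(i)]
\item (Germ equivalence) Shrink $\cT$ around $\fs^{-1}(0)$.
\item (Stabilization) Replace $\cT$ by the total space of a vector bundle $W\to\cT$, add $W$ to $\cE$, and add the tautological section to $\fs$.
\item (Group enlargement) Replace $\cT$ by a principal $G'$-bundle over it, with $G'$ compact, and $G$ by $G\times G'$.
\item (Base modification) Given submersions $\cB'\to\cB$ and $\cT/\cB\to\cB'/\cB$, replace $\cT/\cB$ by $\cT/\cB'$.
\end{enumerate}
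Stably complex structures are carried along these moves, provided that $\cB'\to\cB$ is pseudoholomorphic in (iv). A \emph{cobordism} between two charts with the same $G$ and $\cB$ is a chart with boundary, with compact zero locus, whose boundary is their disjoint union.
\end{definition}

For an oriented chart, $\cT/G$ is an oriented rational homology manifold and $\cE/G$ has a rational Thom class $\mathrm{Th}$. The \emph{virtual fundamental class} is the functional $c\mapsto\langle\fs^*\mathrm{Th}\smile c,[\cT/G]\rangle$ on $\check H^*(\Mbar;\bQ)$; see \cite[\S5]{AMS21}. Moves (i), (iii) and (iv) preserve it because they do not change $\cE/G\to\cT/G$ near $\Mbar$. Move (ii) preserves it by the Thom isomorphism for $W/G$.

\begin{lemma}[Destabilization]\label{destab}
Let $(G,\cT/\cB,E_0\oplus E_1,(\fs_0,\fs_1))$ be a chart in which $E_0$ and $E_1$ are representations of $G$ and $\fs_1\colon\cT\to E_1$ is a submersion relative to $\cB$. Put $\cT'=\fs_1^{-1}(0)$. Near $\cT'$, the chart is isomorphic to the stabilization of $(G,\cT'/\cB,E_0,\fs_0)$ by $E_1$.
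\end{lemma}

\begin{proof}
A partition of unity and averaging over $G$ give an equivariant rel--$C^\infty$ right inverse $\sigma\colon E_1\to T_{\cT/\cB}$ of $d\fs_1$. For $q\in\cT'$ and small $v\in E_1$, let $\Phi(q,v)$ be the image of $q$ under the time-one flow of $\sigma v$. Then $\fs_1\Phi(q,v)=v$. Flowing backwards inverts $\Phi$, so it is an equivariant rel--$C^\infty$ diffeomorphism between neighbourhoods of $\cT'$. Write
\[
\fs_0\Phi(q,v)=\fs_0(q)+a(q,v)v,\qquad a(q,v)=\int_0^1\partial_v(\fs_0\Phi)(q,tv)\,dt .
\]
The unipotent bundle automorphism $(c_0,c_1)\mapsto(c_0-ac_1,c_1)$ takes the section to $(\fs_0(q),v)$.
\end{proof}

\section{Main construction}\label{construction}

\subsection{Embedded curves}
A \emph{polarization} is a Hermitian line bundle $L\to X$ with a unitary connection of curvature $-2\pi i\Omega$, where $\Omega$ tames $J$. To obtain one, approximate $\omega$ by a closed form with rational class and clear denominators. This works simultaneously for a compact family of $J$. Fix a polarization and put
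\[
p=2g+1,\qquad m=p\bigl(2g-2+n+3\Omega(A)\bigr),\qquad N=m-g .
\]
For a map $u\colon C\to X$ of class $A$, the line bundle $\fL_u=(\omega_C(x)\otimes u^*L^3)^p$ has degree $m$. If $u$ is smooth, the connection makes it holomorphic.

\begin{lemma}[Ampleness]\label{ample}
If $(C,x,u)\in\Mbar$, then $\fL_u$ is very ample and $H^1(C,\fL_u)=0$. Hence $h^0(C,\fL_u)=N+1$.
\end{lemma}

\begin{proof}
The degree of $\omega_C(x)$ is at least $-2$ on every component, and is positive on those where $u$ is constant. On the others $u^*L^3$ has degree at least $3$. So every subcurve $C'$ satisfies $\deg\fL_u|_{C'}\ge2g+1\ge2p_a(C')+1$. By \cite[Theorem 1.1]{CFHR}, this inequality implies very ampleness.

If $H^1\ne0$, then $\omega_C\otimes\fL_u^{-1}$ has a nonzero section. Let $C'$ be its support. It is a section of $\omega_{C'}\otimes\fL_u^{-1}$ with finitely many zeros, which forces $\deg\fL_u|_{C'}\le2p_a(C')-2$, a contradiction.
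\end{proof}

If $m\le0$, then $\Mbar$ is empty and we use the empty chart. From now on $m>0$.

Let $\cB\subset\Mbar_{g,n}(\bP^N,m)$ be the open set of embedded curves $C\subset\bP^N$ such that $H^1(C,\cO(1))=0$ and the coordinates form a basis of $H^0(C,\cO(1))$. These have no automorphisms. The Euler sequence gives $H^1(C,T\bP^N)=0$ and $h^0(C,T\bP^N)=(N+1)^2+g-1$. By deformation theory, $\cB$ is therefore a complex manifold with
\begin{equation}\label{dimB}
\dim_\bC\cB=(3g-3+n)+(N+1)^2+g-1 .
\end{equation}
Its universal curve $\cC\to\cB$ is versal at every point and has smooth total space.

Given two such spaces $\cB_0$ and $\cB_1$, let $\cB_{01}$ be the space of curves in $\bP^{N_0}\times\bP^{N_1}$ on which the two projections are embeddings belonging to $\cB_0$ and $\cB_1$. For the same reason it is a complex manifold, and $\cB_{01}\to\cB_0$ is a submersion with vertical tangent spaces $H^0(C,T\bP^{N_1})$. Its universal curve $\cC_{01}$ is the pullback of both $\cC_0$ and $\cC_1$.

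\subsection{Framed maps}
Put $\fL=\omega_{\cC/\cB}(x)^p\boxtimes L^{3p}$, and let
\[
Y=\bigl(\fL\otimes\cO(-1)\bigr)\setminus0\longrightarrow\cC\times X .
\]
A local holomorphic trivialization of $\omega_{\cC/\cB}(x)^p\otimes\cO(-1)$ identifies $Y$ with the product of an open set in $\cC$ and $L^{3p}\setminus0$. The second factor is made almost complex by $J$ and the connection, and $\bC^*$ acts holomorphically on it. Hence $Y$ has a well-defined almost complex structure, and $T_{Y/\cC}=TX\oplus\bC$. The group $\cG=\mathrm{GL}(N+1,\bC)$ acts on $Y\to\cC\to\cB$ and preserves these structures. Put $G=\mathrm U(N+1)$.

\begin{definition}[Framed maps]
A \emph{framed map} $z=(b,w)$ consists of $b\in\cB$ and a continuous section $w$ of $Y$ over $C_b$ whose projection $u\colon C_b\to X$ has class $A$. Let $\cZ$ be the metrizable $\cG$-space of framed maps. Let $\cZ_J\subset\cZ$ be the subspace on which $w$ is pseudoholomorphic.
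\end{definition}

Since $\cO(-1)\subset\bC^{N+1}$, we can write $w=(u,F)$. Here $F$ is an $(N+1)$-tuple of sections of $\fL_u$ without common zero, and $[F]\colon C_b\to\bP^N$ is the inclusion. In particular $\fL_u$ has positive degree on each component. Therefore, for every framed map,
\begin{equation}\label{stab}
\text{$\omega_C(x)$ has positive degree on each component where $u$ is constant.}
\end{equation}
By \eqref{stab} and Lemma \ref{ample}, a point of $\cZ_J$ is an isomorphism class of stable $J$-holomorphic maps with a basis $F$ of $H^0(C,\fL_u)$. The group $\cG$ acts by changing the basis. Thus $\cZ_J/\cG=\Mbar$ as sets, and the stabilizers are the finite automorphism groups of the stable maps.

\subsection{Reduction to the unitary group}
Let $\theta$ be a compactly supported smooth section, over $Y|_{\cC^\circ}$, of the pullback of the bundle of real fibrewise $2$-forms on $\cC^\circ$. We call
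\[
I_\theta(b,w)=\int_{C_b}\theta\circ w
\]
a \emph{test function}. Test functions are continuous on $\cZ$ and satisfy $I_\theta(\gamma^{-1}z)=I_{\gamma_*\theta}(z)$ for $\gamma\in\cG$. They separate points. Indeed, given two distinct framed maps, the image of the first contains a point over $\cC^\circ$ that is not in the image of the second, and we take for $\theta$ a nonnegative bump there.

\begin{definition}[Cutoff]\label{cutoff}
A \emph{cutoff} is a bounded Borel function $\chi\colon\cZ\to[0,\infty)$ such that every $z\in\cZ_J$ has the following properties.
\begin{enumerate}[(a)]
\item On a neighbourhood of $z$ in $\cZ$, $\chi$ is a smooth function of finitely many test functions.
\item $\chi$ does not vanish identically on $\cG z$.
\item There are a neighbourhood $O\subset\cZ$ of $z$ and a compact subset of $\cG$ such that $\chi$ vanishes on $\gamma^{-1}O$ for all $\gamma$ outside this subset.
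\end{enumerate}
\end{definition}

Let $\cH$ be the space of Hermitian $(N+1)\times(N+1)$ matrices, and let $d\gamma$ be a Haar measure on $\cG$. Given a cutoff, define
\begin{equation}\label{H}
H(z)=\int_\cG\chi(\gamma^{-1}z)\,\gamma\gamma^*\,d\gamma\in\cH
\end{equation}
wherever the integral converges absolutely. By invariance of the measure,
\begin{equation}\label{Heq}
H(\gamma z)=\gamma H(z)\gamma^* .
\end{equation}
By (a)--(c), $H$ is defined near $\cZ_J$, and on $\cZ_J$ it is continuous and positive definite. Put $\cM=\{z\in\cZ_J:H(z)=\Id\}$.

\subsection{The auxiliary data and the chart}

\begin{definition}[Auxiliary data]\label{data}
An \emph{auxiliary datum} $(L,\chi,\nu)$ consists of a polarization, a cutoff, and equivariant complex linear maps
\[
\nu'\colon V'\to C_c^\infty(\cC^\circ\times X,\Lambda\otimes_\bC TX),\qquad
\nu''\colon V''\to C^\infty_c(\cC^\circ,\Lambda)
\]
from finite-dimensional complex representations of $G$. For all $(b,u,F)\in\cM$ and $t\in[0,1]$, we require that $V'$ spans $\operatorname{coker}D_u(t)$ and that $V''$ spans $H^1(C_b,\cO)$. We put $V=V'\oplus V''$ and view $\nu=\nu'\oplus\nu''$ as taking values in $\Lambda\otimes_\bC T_{Y/\cC}$.
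\end{definition}

\begin{construction}\label{con}
Let $\cT$ be the space of pairs $(z,e)\in\cZ\times V$ for which $H(z)$ is defined and $\db w+\nu_e(w)=0$. Explicitly, this equation reads
\begin{equation}\label{eq}
\db_Ju+\nu'_e(\cdot,u)=0,\qquad \db F+\nu''_e\,F=0 .
\end{equation}
Let $\cE$ be the trivial bundle with fibre $V\oplus\cH$, and put
\[
\fs(z,e)=\bigl(e,\tfrac12(H(z)-\Id)\bigr).
\]
The section $\fs$ is $G$-equivariant and its zero locus is $\cM$.
\end{construction}

\subsection{Precise form of the main result}

\begin{theorem}\label{main}
\begin{enumerate}[\normalfont(1)]
\item Every polarization extends to an auxiliary datum.
\item For any auxiliary datum, after shrinking $\cT$ around $\cM$, the tuple $(G,\cT/\cB,\cE,\fs)$ is a stably complex rel--$C^\infty$ global Kuranishi chart for $\Mbar$ of virtual dimension $(\dim X-6)(1-g)+2c_1(A)+2n$.
\item The charts of any two auxiliary data are equivalent as stably complex rel--$C^\infty$ charts.
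\item Any two $\omega$-tame almost complex structures admit auxiliary data whose charts are cobordant as stably complex rel--$C^\infty$ charts.
\end{enumerate}
\end{theorem}

\section{Existence of auxiliary data}\label{existence}

\subsection{Choosing the cutoff}

\begin{lemma}[Properness]\label{proper}
If $z_k\to z$ and $z_k'=\gamma_kz_k\to z'$ in $\cZ$, then a subsequence of $\gamma_k$ converges in $\cG$.
\end{lemma}

\begin{proof}
Let $C_k$, $C$ and $C'$ be the curves of $z_k$, $z$ and $z'$. After passing to a subsequence, the maps $(\mathrm{id},\gamma_k)\colon C_k\to\bP^N\times\bP^N$ converge to a stable map $(\kappa,\kappa')\colon\Sigma\to\bP^N\times\bP^N$. By continuity of stabilization, $\kappa$ and $\kappa'$ are the stabilizing contractions of $\Sigma$ onto $C$ and $C'$. Since $u_k=u_k'\circ\gamma_k$, uniform convergence gives $u\circ\kappa=u'\circ\kappa'$.

Suppose that $\kappa$ is not an isomorphism. Then it is constant on a smooth rational component $\Sigma_0$ with at most two special points. By stability, $\kappa'$ is not constant on $\Sigma_0$. So $\kappa'(\Sigma_0)$ is a rational component of $C'$ with at most two special points, and $u'$ is constant on it. This contradicts \eqref{stab}. Hence $\kappa$, and likewise $\kappa'$, is an isomorphism. The convergence therefore takes place in $\cB_{01}$, with $\cB_0=\cB_1=\cB$.

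Choose points $y^0,\dots,y^N\in C$ spanning $\bP^N$, and $y_k^j\in C_k$ converging to them. In local trivializations of $\fL$ over $\cC_{01}\times X$, we have
\[
\gamma_k\cdot F_k(y_k^j)=F'_k(\gamma_ky_k^j)\in\bC^{N+1}.
\]
The right side converges, and the vectors $F_k(y_k^j)$ converge to a basis. So $\gamma_k$ converges as a matrix. By symmetry, so does $\gamma_k^{-1}$.
\end{proof}

\begin{lemma}[Cocompactness]\label{cocompact}
The space $\cZ_J$ is locally compact, and $\cZ_J\to\Mbar$ is continuous and open. In particular, $\cZ_J=\cG\Delta$ for some compact set $\Delta$.
\end{lemma}

\begin{proof}
Any $z\in\cZ_J$ is a regular lift for some space of perturbations. By Proposition \ref{lifts}, $\cZ_J$ is then, near $z$, the closed subset $\{e=0\}$ of a manifold. So it is locally compact. Continuity follows from \S\ref{stable}.

For openness, take $z=(b,u,F)$ and a sequence in $\Mbar$ converging to its image. By versality, the sequence is represented by maps $u_k\colon C_{b_k}\to X$ converging uniformly to $u$. Apply Corollary \ref{kernels} to $\fL^{\oplus(N+1)}\to\cC\times X$, with $Q=\mathbb N\cup\{\infty\}$ and $V=0$. Since $H^1(C_b,\fL_u)=0$, it gives bases $F_k$ of $H^0(C_{b_k},\fL_{u_k})$, for large $k$, converging uniformly to $F$. Then $(b_k,[F_k])$ converges to $(b,[F])$ in $\cB_{01}$. Hence the points of $\cZ_J$ defined by $(C_{b_k},u_k,F_k)$ converge to $z$.

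Finally, $\Mbar$ is covered by the images of finitely many relatively compact open sets. Let $\Delta$ be the union of their closures.
\end{proof}

\begin{lemma}[Existence of $\chi$]\label{chi}
Cutoffs exist.
\end{lemma}

\begin{proof}
Let $U$ be the open $\epsilon$-neighbourhood of $\Delta$ in $\cZ$. For small $\epsilon$, the set $\overline U\cap\cZ_J$ is compact by local compactness, and $\{\gamma:\gamma U\cap U\neq\emptyset\}$ is relatively compact by Lemma \ref{proper}.

The sets $\Delta$ and $\Delta'=\partial U\cap\cZ_J$ are compact and disjoint. Since test functions separate points and $\Delta\times\Delta'$ is compact, finitely many of them give a map $I\colon\cZ\to\bR^r$ with $I(\Delta)\cap I(\Delta')=\emptyset$. Choose a smooth function $\rho\colon\bR^r\to[0,1]$ equal to $1$ on $I(\Delta)$ and to $0$ near $I(\Delta')$. Put $\chi=\rho\circ I$ on $U$ and $\chi=0$ elsewhere.

Near each point of $\cZ_J$, the function $\chi$ equals either $\rho\circ I$ or $0$. This is (a). Property (b) holds because $\chi=1$ on $\Delta$. For (c), take $O=\gamma_0U$, where $z\in\gamma_0\Delta$.
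\end{proof}

\begin{lemma}[Zero locus]\label{zero}
For any cutoff, $\cM$ is compact and $\cM/G\to\Mbar$ is a homeomorphism.
\end{lemma}

\begin{proof}
By \eqref{Heq}, the $\cG$-orbit of $z\in\cZ_J$ meets $\cM$ exactly in the $G$-orbit of $H(z)^{-1/2}z$. So $\cM$ is the image of $G\times\Delta$ under a continuous map. The map $\cM/G\to\Mbar$ is then a continuous bijection from a compact space to a Hausdorff space.
\end{proof}

\subsection{Choosing the perturbations}

\begin{lemma}[Existence of $\nu$]\label{nu}
For any polarization and cutoff, there are maps $\nu'$ and $\nu''$ as in Definition \ref{data}.
\end{lemma}

\begin{proof}
Fix $(z,t)\in\cM\times[0,1]$. The cokernel of $D_u(t)$ is spanned by finitely many forms supported away from the nodes. Extend them from the graph of $u$ to compactly supported sections $\beta$ over $\cC^\circ\times X$.

By the Peter--Weyl theorem, $\beta$ is a uniform limit of sections $\int_Gr(\gamma)\,\gamma_*\beta\,d\gamma$, where $r$ is a linear combination of matrix coefficients. Each of these lies in a finite-dimensional complex subrepresentation of $C_c^\infty$. Thus some such subrepresentation spans the cokernel at $(z,t)$. By Corollary \ref{kernels}, it does so nearby as well. As $\cM\times[0,1]$ is compact, a finite sum of these subrepresentations serves as $V'$. The same argument for $\db$ on the trivial line bundle gives $V''$.
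\end{proof}

Lemmas \ref{chi} and \ref{nu} prove Theorem \ref{main}(1).

\section{Properties of the chart}\label{chart}

Throughout, we shrink $\cT$ to invariant neighbourhoods of $\cM$ as needed. The homeomorphism $\fs^{-1}(0)/G\cong\Mbar$ is given by Lemma \ref{zero}.

\subsection{Thickening and group action}
Along $\cM$, the operator $D^v_w(t)$ on $u^*TX\oplus\bC$ is triangular, with diagonal entries $D_u(t)$ and $\db$. By Definition \ref{data}, $D_w^v(t)\oplus\nu$ is therefore onto for all $t\in[0,1]$. Proposition \ref{lifts}, with $P=\cC$ and $Q=R=S=\cB$, makes $\cT$ a rel--$C^\infty$ manifold over $\cB$. Its characterization of maps shows that the action of $G$ is rel--$C^\infty$. Stabilizers are finite on $\cM$, and hence near $\cM$ because $G$ is compact.

By Riemann--Roch, the fibres of $\cT\to\cB$ have dimension
\[
(\dim X+2)(1-g)+2c_1(A)+\dim_\bR V .
\]
Adding $\dim_\bR\cB$ from \eqref{dimB} and subtracting $\dim G+\operatorname{rank}\cE=2(N+1)^2+\dim_\bR V$ gives the stated virtual dimension.

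\subsection{Obstruction section}\label{section}
We must show that $H$ is rel--$C^\infty$ near each $q_0\in\cM$. For $q\in\cT$, the number $I_\theta(\gamma^{-1}z(q))=I_{\gamma_*\theta}(z(q))$ is the integral over the curve of a smooth function of $(\gamma,w_q(y))$, supported away from the nodes. The curve is constant along the fibres of $\cT\to\cB$, and the family $w_q$ is rel--$C^\infty$. We can therefore differentiate under the integral sign, and all vertical derivatives are continuous in $(\gamma,q)$.

Every $\gamma^{-1}z(q_0)$ lies in $\cZ_J$. By Definition \ref{cutoff}(a), the function $\chi(\gamma^{-1}z(q))$ has the same regularity near each point $(\gamma,q_0)$. By (c), the integral \eqref{H} runs over a fixed compact subset of $\cG$ for $q$ near $q_0$. Hence $H$ is rel--$C^\infty$ near $q_0$.

\subsection{Stably complex structure}\label{complex}
The base $\cB$ is complex, and so is $\cE\oplus\fg=V\oplus\gl(N+1,\bC)$. By Corollary \ref{kernels}, the spaces
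\[
K(t)=\ker\bigl(D^v_w(t)\oplus\nu\bigr)
\]
form a $G$-vector bundle over $\cM\times[0,1]$. We have $K(1)=T_{\cT/\cB}|_\cM$. The fibres of $K(0)$ are complex vector spaces, and multiplication by $i$ is continuous for uniform convergence, so $K(0)$ is a complex vector bundle.

Transport along $[0,1]$ gives an invariant complex structure $j$ on $T_{\cT/\cB}|_\cM$, unique up to homotopy. Extend $j$ to an invariant endomorphism and replace it by $j(-j^2)^{-1/2}$. This extends the complex structure to a neighbourhood of $\cM$, and the germ of the extension is unique up to homotopy. We have proved Theorem \ref{main}(2).

\section{Independence of choices}\label{uniqueness}

\subsection{Equivalence}
Take two auxiliary data, and index the associated objects by $i=0,1$. Let $Y_{01}\to\cC_{01}\times X$ be the fibre product of the pullbacks of $Y_0$ and $Y_1$. Let $\cT_{01}$ be the space of tuples $(b,u,F_0,F_1,e_0,e_1)$, where $b\in\cB_{01}$, $(u,F_0,F_1)$ is a section of $Y_{01}$ over $C_b$ of class $A$, $e_i\in V_i$, and
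\[
\db_Ju+\nu'_{0,e_0}(\cdot,u)+\nu'_{1,e_1}(\cdot,u)=0,\qquad
\db F_i+\nu''_{i,e_i}F_i=0 .
\]
Put $\fs_i=\bigl(e_i,\frac12(H_i-\Id)\bigr)$, let $\cM_{01}$ be the common zero locus of $\fs_0$ and $\fs_1$, and set
\[
\cK_{01}=\bigl(G_0\times G_1,\ \cT_{01}/\cB_{01},\ \cE_0\oplus\cE_1,\ (\fs_0,\fs_1)\bigr).
\]
We work near $\cM_{01}$. By symmetry, it is enough to show that $\cK_{01}$ is a chart equivalent to $\cK_0$.

Along $\cM_{01}$, the vertical linearization is triangular with diagonal entries $D_u$, $\db$, $\db$. As in \S\ref{chart}, its deformations are onto once the perturbations are added. Their kernels form a bundle $K_{01}(t)$.

Apply Proposition \ref{lifts} with $R=S=\cB_0$, $Q=\cB_{01}$ and $P=\cC_{01}$. It makes $\cT_{01}$ a rel--$C^\infty$ manifold over $\cB_0$ with a submersion to $\cB_{01}$. By the characterization of maps, the induced structure over $\cB_{01}$ is symmetric in $0$ and $1$. The same characterization shows that the group action is rel--$C^\infty$, and that the action of $G_1$ is also differentiable in the group variable. The curve is constant along the fibres of $\cT_{01}\to\cB_0$, so \S\ref{section} shows that both $\fs_0$ and $\fs_1$ are rel--$C^\infty$ over $\cB_0$.

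\begin{lemma}\label{double}
Along $\cM_{01}$, the map $d\fs_1\colon T_{\cT_{01}/\cB_0}\to\cE_1$ is onto. Its kernel is an extension of $T_{\cT_0/\cB_0}$ by the tangent spaces to the $G_1$-orbits.
\end{lemma}

\begin{proof}
Let $Y'$ be the fibre product of $Y_0$ and $\fL_1^{\oplus(N_1+1)}\setminus0$ over $\cC_0\times X$. There is a pseudoholomorphic map $Y_{01}\to Y'$ which forgets the point of $\cB_1$ and keeps $F_1$. There are also two pseudoholomorphic submersions, $Y'\to\cC_0\times\bP^{N_1}$ given by $[F_1]$, and $Y'\to Y_0$. At a point of $\cM_{01}$, they give exact sequences of bundles on $C$ with Cauchy--Riemann operators:
\begin{gather*}
0\to T_{Y_{01}/\cC_{01}}\to T_{Y'/\cC_0}\to T\bP^{N_1}\to0,\\
0\to\fL_{1,u}^{\oplus(N_1+1)}\to T_{Y'/\cC_0}\to T_{Y_0/\cC_0}\to0 .
\end{gather*}
Let $D'$ be the operator on the middle term, and put $K'(t)=\ker(D'(t)\oplus\nu_0\oplus\nu_1)$. The first sequence yields
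\begin{equation}\label{seq1}
0\to K_{01}(t)\to K'(t)\to H^0(C,T\bP^{N_1})=T_{\cB_{01}/\cB_0}\to0 .
\end{equation}
By the last assertion of Proposition \ref{lifts}, differentiation gives a map $T_{\cT_{01}/\cB_0}\to K'(1)$. It is an isomorphism by \eqref{seq1} and the five lemma.

Since $H^1(C,\fL_{1,u})=0$, the second sequence shows that $D'(t)\oplus\nu_0$ is already onto. Also, $F_1$ is a basis, so $a\mapsto aF_1$ identifies $\gl_1=\gl(N_1+1,\bC)$ with $H^0(C,\fL_{1,u})^{\oplus(N_1+1)}$. Hence $K'(t)\to V_1$ is onto, and
\begin{equation}\label{seq2}
0\to\gl_1\to\ker\bigl(K'(t)\to V_1\bigr)\to K_0(t)\to0
\end{equation}
is exact. For $t=1$, the subspace $\gl_1$ is tangent to the action of $\cG_1$ on $\{e_1=0\}$. By \eqref{Heq},
\begin{equation}\label{ds}
d\fs_1(aF_1)=\bigl(0,\tfrac12(a+a^*)\bigr).
\end{equation}
So $d\fs_1$ maps $\gl_1$ onto $\cH_1$ with kernel $\fg_1$. Both claims follow.
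\end{proof}

By Lemma \ref{double}, $\cT'=\fs_1^{-1}(0)$ is a rel--$C^\infty$ manifold over $\cB_0$, and forgetting $F_1$ is a submersion $\cT'\to\cT_0$. A fibre consists of the bases $F_1$ of $H^0(C,\fL_{1,u})$ with $H_1=\Id$. By \eqref{Heq}, a nonempty fibre is a single free $G_1$-orbit, and the fibres over $\cM_0$ are nonempty. Local sections of the submersion therefore trivialize it. So $\cT'$ is a rel--$C^\infty$ principal $G_1$-bundle over an invariant neighbourhood of $\cM_0$, and $\cM_{01}$ is its restriction to $\cM_0$.

Up to germ equivalence, we obtain the chain
\begin{multline*}
\cK_0\ \sim\ (G_0\times G_1,\cT'/\cB_0,\cE_0,\fs_0)\\
\sim\ \bigl(G_0\times G_1,\cT_{01}/\cB_0,\cE_0\oplus\cE_1,(\fs_0,\fs_1)\bigr)\ \sim\ \cK_{01}.
\end{multline*}
The first step is a group enlargement, the second is a stabilization by Lemma \ref{destab}, and the third is a base modification.

It remains to compare stably complex structures, which can be done along $\cM_{01}$. As in \S\ref{complex}, the bundle $K_{01}(t)$ gives $\cK_{01}$ such a structure, and it is symmetric in $0$ and $1$. Undoing the base modification gives the complex structure on $K'(1)$ obtained by splitting \eqref{seq1}. The structure carried over from $\cK_0$ is given by the decomposition
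\[
K'(1)\cong K_0(1)\oplus\fg_1\oplus\cE_1=K_0(1)\oplus\gl_1\oplus V_1,
\]
which involves a right inverse of $d\fs_1$. The choice of right inverse is contractible. By \eqref{ds}, it can be made so that this decomposition splits \eqref{seq2} and the projection to $V_1$.

By Corollary \ref{kernels}, $K'(t)$ is a vector bundle over $\cM_{01}\times[0,1]$. Both \eqref{seq1} and \eqref{seq2} hold for all $t$, and they are complex linear at $t=0$. So both complex structures on $K'(1)$ are equivariantly homotopic to the one transported from $K'(0)$. Theorem \ref{main}(3) follows.

\begin{remark}
In \cite{HS}, a stably complex equivalence may only stabilize by stably complex bundles. To meet this requirement, replace each of our charts by its stabilization by $\fg$. The obstruction bundle becomes $V\oplus\gl(N+1,\bC)$, and the chain above then stabilizes only by the complex representation $V_1\oplus\gl_1$.
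\end{remark}

\subsection{Cobordism}
Join $J_0$ and $J_1$ by a smooth path $J_\tau$ of $\omega$-tame structures, constant for $\tau\notin(0,1)$. Choose one polarization for the whole path. The spaces $\cB$, $Y$ and $\cZ$ do not depend on $\tau$. Make $X\times\bC$ and $Y\times\bC$ almost complex by using $J_{\operatorname{Re}\zeta}$ over $\zeta\in\bC$. Proposition \ref{lifts} applies to $Y\times\bC\to\cC\times\bC$, with $Q=\cB\times\bR$, $R=\cB$ and $f_{(b,\tau)}(y)=(y,\tau)$.

Now run \S\ref{existence} with $\cZ\times[0,1]$ in place of $\cZ$ and $\{(z,\tau):z\in\cZ_{J_\tau}\}$ in place of $\cZ_J$. Lemma \ref{proper} does not involve $J$. Lemma \ref{cocompact} holds with $X\times\bC$ in place of $X$, because the parametrized moduli space is compact and metrizable. In Lemma \ref{chi}, we count $\tau$ among the test functions. Lemma \ref{zero} is unchanged. In Lemma \ref{nu}, we choose the forms $\nu'$ on $\cC^\circ\times X\times\bC$. The resulting data restrict to an auxiliary datum for each $J_\tau$.

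By Proposition \ref{lifts}, the parametrized thickening maps submersively to $\cB\times\bR$. Its part over $[0,1]$ is thus a rel--$C^\infty$ manifold with boundary over $\cB$, and the boundary consists of the thickenings for $J_0$ and $J_1$. The obstruction section is rel--$C^\infty$ by \S\ref{section}, and its zero locus is compact. Along the zero locus the vertical tangent bundle is $K(1)\oplus\bR$. So \S\ref{complex} gives a stably complex structure which restricts to the given ones at both ends. This proves Theorem \ref{main}(4), and with it Theorem \ref{intro}.

\end{document}
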